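\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title[Normality in modular forms]{The normality of digits in Fourier coefficients of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal numbers, modular forms, multiplicative functions, Daboussi's theorem}
\subjclass[2020]{Primary: 11K16; Secondary: 11F30, 11L07, 11B30}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{abstract}
We show that concatenating the base $b$ digits of the Fourier coefficients of a non-zero modular form gives a normal number, whenever the weight is an integer $k\ge 2$ and the coefficients are non-negative integers. This covers the representation numbers of every positive definite integral quadratic form in $4,6,8,\dots$ variables. Up to half of the digits depend on a cusp form whose own digits are not understood. We remove its influence by extending Daboussi's theorem to sums in which nearly arbitrary multiplicative functions appear inside the exponential.
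\end{abstract}

\maketitle

\section{Introduction}

Fix an integer base $b\ge 2$. A real number is normal if, for every $\ell$, each string of $\ell$ digits appears in its base $b$ expansion with limiting frequency $b^{-\ell}$. Besicovitch \cite{Bes} introduced a version for integers: an integer with $L$ digits is $(\epsilon,\ell)$-normal if each such string appears in it between $(b^{-\ell}-\epsilon)L$ and $(b^{-\ell}+\epsilon)L$ times.

The oldest examples of normal numbers have the form
\[
\theta_F=0.(F(1))(F(2))(F(3))\dots,
\]
where $(m)$ is the string of digits of $|m|$. Champernowne \cite{Cha} treated $F(n)=n$, Copeland and Erd\H{o}s \cite{CE} the $n$th prime, and Davenport and Erd\H{o}s \cite{DE} polynomials. Later work reached polynomials at primes \cite{NS} and certain entire functions \cite{MTT}.

Less is known when $F(n)$ depends on the factorization of $n$. De Koninck and K\'atai \cite{DKK11} treated the largest prime factor. Vandehey \cite{Van} showed that the last half of the digits of $\Omega(n)$, and of similar additive functions, gives a normal number. His proof rests on the fact that $e(\theta F(n))$ is multiplicative when $F$ is additive; here $e(z)=e^{2\pi iz}$. This structure is lost when $F$ itself is multiplicative. Pollack and Vandehey \cite{PV} nevertheless proved normality for Euler's function, the sum of divisors, Carmichael's function and their compositions. They use the counting method of Copeland and Erd\H{o}s, which needs the values of $F$ to be nearly as numerous as the integers.

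We consider the Fourier coefficients of modular forms. These are sums of multiplicative functions, and their values are usually sparse. For instance, the number of vectors of squared length $2n$ in the Leech lattice is
\[
a(n)=\frac{65520}{691}\bigl(\sigma_{11}(n)-\tau(n)\bigr),
\]
where $\tau$ is Ramanujan's function. The lower half of the digits of $a(n)$ depends on $\tau(n)$. The known forms of the Sato--Tate and Chebotarev theorems describe only a vanishing proportion of the digits of $\tau(p)$, at the two ends. Even so, we prove that
\[
0.(0)(196560)(16773120)(398034000)(4629381120)\dots
\]
is normal in base $10$.

\begin{thm}\label{thm:modular}
Let $\sum_{n\ge0}a(n)e(nz)$ be a non-zero modular form of integer weight $k\ge2$ for $\Gamma_1(N)$ whose coefficients are non-negative integers. Then $\theta_a$ is normal. Moreover, if $\alpha$ is irrational and not a Liouville number, then $\alpha a(n)$ is uniformly distributed modulo $1$ as $n$ runs over the integers with $a(n)\ne0$.

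Non-negativity may be replaced by the following weaker condition: if the coefficients of the Eisenstein part vanish at all positive integers in some residue class, then so does $a(n)$.
\end{thm}

The theorem applies to the number of representations of $n$ as a sum of $2k$ squares, or by any positive definite integral form in $2k\ge4$ variables. It also applies to every form of level one with integer coefficients and weight $k\ge2$ that is not a cusp form. Some condition on $\alpha$ is needed: any fixed integer divides almost all values of $\sigma_3(n)$, so by Baire's theorem uniform distribution fails for $\sigma_3$ on a residual set of $\alpha$.

We deduce Theorem \ref{thm:modular} from a statement in which modularity plays no role. Throughout, ``almost all'' means outside a set of asymptotic density zero. Fix $N\ge1$ and let $\cP$ be the set of primes $p\equiv1\pmod N$. We call $g\colon\mathbb N\to\mathbb C$ \emph{weakly multiplicative}, with multipliers $\lambda(p)$, if
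\[
g(pm)=\lambda(p)g(m)\qquad(p\in\cP,\ p\nmid m),
\]
where the $\lambda(p)$ are algebraic integers in a fixed number field and, for some $A$, all conjugates of $\lambda(p)$ are $O(p^A)$. We call $A$ an \emph{exponent} of $g$. If $f$ is weakly multiplicative with multipliers $\lambda_0(p)$, we say that $g$ is \emph{independent} of $f$ if
\begin{equation}\label{eq:indep}
\sup_{z\ne0}\#\{p\in\cP:\ p\le y,\ \lambda(p)=z\lambda_0(p)\}=o(y/\log y).
\end{equation}

We say that $f\colon\mathbb N\to\Z$ is \emph{polynomial on primes}, of degree $\kappa\ge1$, if the following hold for every $\epsilon>0$.
\begin{enumerate}
\item[(a)] The function $f$ is weakly multiplicative, and its multipliers are given by a polynomial $\lambda_0\in\Z[X]$ of degree $\kappa$.
\item[(b)] Given $s\ge1$, $t\ge0$ and reduced classes $a_1,\dots,a_t$ modulo $N$, there is $R\in\Z[X_1,\dots,X_t]$, of degree at most $\kappa$ in each variable and with coefficients $O_{t,\epsilon}(s^{\kappa+\epsilon})$, such that
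\[
f(sp_1\cdots p_t)=R(p_1,\dots,p_t)
\]
for all distinct primes $p_i\equiv a_i\pmod N$ not dividing $s$.
\item[(c)] For almost all $n$, either $f(n)=0$ or $|f(n)|\ge n^{\kappa-\epsilon}$.
\end{enumerate}
Examples are $n^\kappa$, $\sigma_\kappa(n)$, Jordan's totients and, as we shall see, the coefficients of Eisenstein series.

\begin{thm}\label{thm:main}
Let $f$ be polynomial on primes of degree $\kappa$, and put $\cS=\{n:f(n)\ne0\}$. Let $g_1,\dots,g_r$ be weakly multiplicative and independent of $f$, let $h$ be any real additive function, and let $D\ne0$ be rational. Suppose that
\[
F=f/D+g_1+\dots+g_r+h
\]
is integer-valued.
\begin{enumerate}
\item If $\alpha$ is irrational and not a Liouville number, then
\[
\sum_{n\le x,\ n\in\cS}e(\alpha F(n))=o(x).
\]
\item Suppose that $|F(n)|=n^{\kappa+o(1)}$ for almost all $n\in\cS$. Then, for any $\epsilon$ and $\ell$, the integer $|F(n)|$ is $(\epsilon,\ell)$-normal for almost all $n\in\cS$. If in addition $\cS$ has positive lower density, $F$ is polynomially bounded, and $F(n)=0$ for almost all $n\notin\cS$, then $\theta_F$ is normal.
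\end{enumerate}
Every weakly multiplicative function with an exponent less than $\kappa$ is independent of $f$.
\end{thm}

Nothing is assumed about the digits of the $g_i$. For example, $n^2+g(n)$ gives a normal number for \emph{every} integer-valued multiplicative $g$ with $|g(n)|\le n^{1.99}$.

The main step is Proposition \ref{prop:transfer}, which says that cancellation in the sums $\sum e(\theta f(n))$ survives when arbitrary multiples of the $g_i$ are added to the phase. With $f(n)=n$ it gives, for every irrational $\alpha$ and every real weakly multiplicative $g$ independent of $f$,
\begin{equation}\label{eq:dab}
\sup_{\beta\in\mathbb R}\ \sup_{\chi}\ \Bigl|\sum_{n\le x}\chi(n)e\bigl(\alpha n+\beta g(n)\bigr)\Bigr|=o(x),
\end{equation}
where $\chi$ runs over all multiplicative functions with $|\chi|\le1$. The case $\beta=0$ is Daboussi's theorem \cite{DD}. The closest earlier result to part (1) that we know is due to De Koninck and K\'atai \cite{DKK05}. They proved that $\alpha\sigma(n)+h(n)$ is uniformly distributed for additive $h$, under a Diophantine condition on $\alpha$.

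The method needs a main term that can be analyzed directly. It does not decide whether $\theta_\tau$ is normal, and it does not apply to forms of half-integral weight or to coefficients taken only at primes.

\section{Bounds on exponential sums}

We begin as in K\'atai's proof \cite{Kat} of Daboussi's theorem, by splitting small prime factors off $n$. A single application of the Cauchy--Schwarz inequality does not remove the $g_i$ from the phase. They can be removed by a linear relation among the multipliers, but we have no useful bound on its length. We therefore show that many of the multipliers lie in a few translates of a set with small doubling, where long relations cost little.

We write $\E$ for an average over a finite set, and we use three standard facts; for the first two see \cite[Chapters 2 and 6]{TV}.

\begin{thm}\label{thm:tools}
Let $\Lambda$ and $B$ denote finite non-empty subsets of an abelian group.
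\begin{enumerate}
\item (Balog--Szemer\'edi--Gowers) There is an absolute constant $C\ge1$ such that, if $Z\ge2$ and $y_1-y_2=y_3-y_4$ has at least $|\Lambda|^3/Z$ solutions in $\Lambda$, then some $B\subset\Lambda$ has $|B|\ge Z^{-C}|\Lambda|$ and $|B-B|\le Z^C|B|$.
\item (Pl\"unnecke--Ruzsa) If $|B-B|\le Z|B|$, then the iterated sumsets satisfy $|\ell_1B-\ell_2B|\le Z^{\ell_1+\ell_2}|B|$.
\item Let $G$ have density $\delta$ in a product $\cB_1\times\dots\times\cB_t$ of finite sets. If $p_i^0,p_i^1\in\cB_i$ are chosen uniformly and independently, then $G$ contains the box $\prod_i\{p_i^0,p_i^1\}$ with probability at least $\delta^{2^t}$.
\end{enumerate}
\end{thm}

The third statement follows from $t$ applications of the Cauchy--Schwarz inequality.

Given $0<\epsilon<1$, a \emph{block} is a non-empty set consisting of all primes in one reduced class modulo $N$ and in one interval $((1+\epsilon)^j,(1+\epsilon)^{j+1}]$. By the prime number theorem for progressions, a block with largest element $y$ has $\gg_{\epsilon,N}y/\log y$ elements. A \emph{range} is a finite union of blocks whose primes exceed $1/\epsilon$ and have reciprocal sum at least $\epsilon^{-2}$. Every reduced class contains ranges that begin as far out as we please.

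\begin{lem}\label{lem:split}
Let $\cR_1,\dots,\cR_t$ be disjoint ranges, and let $x$ be large in terms of them and $\epsilon$. For any $\Psi\colon\mathbb N\to\mathbb C$ with $|\Psi|\le1$ there are blocks $\cB_i\subset\cR_i$ such that
\[
\Bigl|\frac1x\sum_{n\le x}\Psi(n)\Bigr|\le\E_{m\le x/u}\bigl|\E_{d\in\cD}1_{(d,m)=1}\Psi(dm)\bigr|+O_t(\epsilon),
\]
where $\cD=\{p_1\cdots p_t:p_i\in\cB_i\}$ and $u=\max\cD$.
\end{lem}

\begin{proof}
Let $W_i=\sum_{p\in\cR_i}1/p$, and let $\omega_i(n)$ count the primes of $\cR_i$ dividing $n$. By the Chinese remainder theorem, the periodic function $\prod_i\omega_i(n)/W_i$ has mean $1$ and mean square at most $\prod_i(1+1/W_i)=1+O_t(\epsilon^2)$. Inserting it as a weight gives
\[
\frac1x\sum_{n\le x}\Psi(n)=\frac1{W_1\cdots W_t}\sum_{\cD}\sum_{d\in\cD}\frac1x\sum_{m\le x/d}\Psi(dm)+O_t(\epsilon),
\]
where $\cD$ runs over all choices of blocks. For $d\in\cD$ we have $d\le u\le(1+\epsilon)^td$, and the proportion of $m\le x/u$ with $(d,m)>1$ is at most $t\epsilon$. Hence
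\[
\frac1x\sum_{m\le x/d}\Psi(dm)=\frac1u\bigl(\E_{m\le x/u}1_{(d,m)=1}\Psi(dm)+O_t(\epsilon)\bigr).
\]
The lemma follows because $\sum_{\cD}|\cD|/u\le W_1\cdots W_t$.
\end{proof}

The first half of the next proof adapts the pigeonholing of large Fourier coefficients used by Bourgain, Glibichuk and Konyagin \cite{BGK}; see also \cite[\S6]{Gre}. We write $|y|$ for the maximum norm on $\Z^I$.

\begin{lem}\label{lem:spectrum}
Given $I,A\ge1$ and $0<\delta,\eta<1$, there is $\rho>0$ such that the following holds for all $Q\ge Q_0(I,A,\delta,\eta)$. Let $\cM$ and $\cD$ be finite non-empty sets. For $m\in\cM$ let $\xi_m\colon\Z^I\to\mathbb R$ be a homomorphism, and for $d\in\cD$ let $v_d\in\Z^I$ and $w_d\in\mathbb C$ satisfy $|v_d|\le Q^A$ and $|w_d|\le1$. Suppose that
\[
\bigl|\E_{d\in\cD}\,w_de(\xi_m(v_d))\bigr|\ge\delta\qquad\text{for all }m\in\cM,
\]
and put $\psi(y)=\E_{m\in\cM}e(\xi_m(y))$. Then there are finite non-empty sets $B,T\subset\Z^I$ such that
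\begin{enumerate}
\item $|y|\le Q^{A+1}$ and $|\psi(y)|\ge\rho$ for all $y\in B$;
\item $|B-B|\le Q^\eta|B|$ and $|T|\le Q^\eta$;
\item $v_d\in T-B$ for at least $\delta|\cD|/2$ values of $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z=Q^{\eta/(C+1)}$, $\rho_0=1$, $\rho_{j+1}=\delta^2\rho_j^2/8$, and
\[
\Lambda_j=\{y\in\Z^I:\ |y|\le4^jQ^A,\ |\psi(y)|\ge\rho_j\}.
\]
Each of these sets contains $0$. Fix an integer $J>2(C+1)(A+2)I/\eta$ and let $\rho=\rho_J$. For large $Q$ we have $4^J\le Q$ and $|\Lambda_J|\le Q^{(A+2)I}<Z^{J/2}$. So there is $j<J$ with $|\Lambda_{j+1}|\le Z^{1/2}|\Lambda_j|$.

Choose $\zeta_y$ of modulus $1$ with $\zeta_y\psi(y)=|\psi(y)|$. For any non-empty $X\subset\Lambda_j$, the function $\Phi_X(m)=\E_{y\in X}\zeta_ye(\xi_m(y))$ has mean at least $\rho_j$. Therefore
\begin{equation}\label{eq:phi}
\rho_j^2\le\E_{m\in\cM}|\Phi_X(m)|^2\le\E_{y,y'\in X}|\psi(y-y')|.
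\end{equation}
With $X=\Lambda_j$, this shows that $y-y'\in\Lambda_{j+1}$ for at least $\rho_j^2|\Lambda_j|^2/2$ pairs from $\Lambda_j$. By Cauchy--Schwarz, the number of solutions of $y_1-y_2=y_3-y_4$ in $\Lambda_j$ is at least
\[
\frac{\rho_j^4|\Lambda_j|^4}{4|\Lambda_{j+1}|}\ge\frac{|\Lambda_j|^3}{Z}
\]
for large $Q$. Theorem \ref{thm:tools}(1) gives $B\subset\Lambda_j$ with $|B-B|\le Q^\eta|B|$ and $|\Lambda_{j+1}|\le Z^{C+1/2}|B|$.

We construct $T$ greedily. While some translate $z-B$ contains $v_d$ for at least $Q^{-\eta}|\cD|$ of the remaining indices $d$, we put $z$ in $T$ and remove those indices. Thus $|T|\le Q^\eta$. Let $\cD'$ be the set of indices left at the end.

Choose $d\in\cD$ and $y\in B$ uniformly and independently. For every fixed $z$, the probability that $d\in\cD'$ and $v_d+y=z$ is at most $Q^{-\eta}/|B|$. If $(d',y')$ is an independent copy, the probability that $d\in\cD'$ and $v_d+y-v_{d'}-y'\in\Lambda_{j+1}$ is therefore at most
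\[
Q^{-\eta}|\Lambda_{j+1}|/|B|\le Z^{-1/2}\le\rho_{j+1}.
\]
The vector $v_d+y-v_{d'}-y'$ always has norm at most $4^{j+1}Q^A$, so $|\psi|<\rho_{j+1}$ there unless it lies in $\Lambda_{j+1}$. Put $V(m)=\E_{d\in\cD}1_{\cD'}(d)w_de(\xi_m(v_d))$. Expanding the squares, we get
\[
\E_{m\in\cM}|\Phi_B(m)|^2|V(m)|^2\le2\rho_{j+1}=\delta^2\rho_j^2/4.
\]
By \eqref{eq:phi} with $X=B$, some $m$ has $|V(m)|\le\delta/2$. For this $m$ the full average is at least $\delta$ in modulus, so at least $\delta|\cD|/2$ indices were removed.
\end{proof}

We can now prove the main estimate. It does not require $f$ to be polynomial on primes.

\begin{prop}\label{prop:transfer}
Let $f\colon\mathbb N\to\Z$ be weakly multiplicative with multipliers $\lambda_0(p)\in\Z$, and put $\cS=\{n:f(n)\ne0\}$. Suppose that, for some $0<c\le1$,
\begin{equation}\label{eq:spread}
\sup_z\#\{p\in\cP:\ p\le y,\ \lambda_0(p)=z\}\ll y^{1-c}.
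\end{equation}
Let $g_1,\dots,g_r$ be weakly multiplicative and independent of $f$. For every $0<\delta<1$ there is $H$ with the following property. Let $x\ge H$, $\theta\in\mathbb R$ and $\beta_1,\dots,\beta_r\in\mathbb C$, and let $\chi$ be multiplicative with $|\chi|\le1$. If
\begin{equation}\label{eq:large}
\Bigl|\sum_{n\le x,\ n\in\cS}\chi(n)\,e\Bigl(\theta f(n)+\operatorname{Re}\sum_{i=1}^r\beta_ig_i(n)\Bigr)\Bigr|\ge\delta x,
\end{equation}
then there are positive integers $\nu,u\le H$ such that
\[
\Bigl|\sum_{m\le x/u,\ m\in\cS}e(\nu\theta f(m))\Bigr|\ge\frac xH.
\]
\end{prop}

\begin{proof}
Let $\lambda_i(p)$ be the multipliers of $g_i$. They lie in the ring of integers $\mathcal O$ of a Galois number field $\mathbb K\subset\mathbb C$. Since $\lambda_0(p)$ is rational, each Galois conjugate of $\lambda_i$ also satisfies \eqref{eq:indep}. The zero function admits any multipliers. By adjoining copies of it, we may assume that $r\ge1$ and that the list $\lambda_1,\dots,\lambda_r$ is closed under conjugation.

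Extend each $\lambda_i$ multiplicatively to squarefree products $d$ of primes in $\cP$, and put
\[
v_d=(\lambda_0(d),\lambda_1(d),\dots,\lambda_r(d))\in\Z\times\mathcal O^r.
\]
An integral basis identifies the additive group of this ring with some $\Z^I$, and $|v_p|\ll p^A$ for some $A\ge1$. Fix $\epsilon$ small in terms of $\delta$ and $r$, and put $\sigma=(\delta/8)^{2^r}$. We first choose disjoint ranges $\cR_1,\dots,\cR_{r+1}\subset\cP$, none of which depends on $x$, $\theta$, $\beta_i$ or $\chi$.

\emph{Step 1: relations among the multipliers.} Say that a pair of primes $(p,p')$ \emph{separates} $i$ if there are $z,z'\in\mathbb K$ with
\[
z\lambda_0(p)+z'\lambda_0(p')=1,\qquad z\lambda_i(p)+z'\lambda_i(p')=0.
\]
This can fail only if $\lambda_0(p)=0$, or if $z_0=\lambda_i(p)/\lambda_0(p)$ is non-zero and $\lambda_i(p')=z_0\lambda_0(p')$. By \eqref{eq:spread} and \eqref{eq:indep}, we can choose $\cR_1,\dots,\cR_r$ so far out that, in each block of $\cR_i$, the proportion of pairs that do not separate $i$ is at most $\sigma/(2r)$.

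Call a box $\prod_{i\le r}\{p_i^0,p_i^1\}$ with $p_i^0,p_i^1\in\cR_i$ \emph{separating} if its $i$th pair separates $i$ for every $i$. For $\iota\in\{0,1\}^r$ put $d_\iota=\prod_ip_i^{\iota_i}$. For a separating box we have, with suitable $z_i,z_i'\in\mathbb K$,
\[
\prod_{i=1}^r\bigl(z_iv_{p_i^0}+z_i'v_{p_i^1}\bigr)=(1,0,\dots,0)\qquad\text{in }\mathbb K^{r+1}.
\]
Expanding gives $\sum_\iota c_\iota v_{d_\iota}=(1,0,\dots,0)$ with $c_\iota\in\mathbb K$. Because the list of multipliers is closed under conjugation, this identity remains true when an automorphism of $\mathbb K$ is applied to the $c_\iota$ alone. Taking traces and clearing denominators, we obtain integers $n_\iota$ and $n_*\ne0$ with
\begin{equation}\label{eq:relation}
\sum_\iota n_\iota v_{d_\iota}=(n_*,0,\dots,0).
\end{equation}
Fix one such relation for each of the finitely many separating boxes, and let $L$ be the largest value of $\sum_\iota|n_\iota|$.

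Now put $\eta=c/(4(2^r+L+1))$, and take $\rho$ from Lemma \ref{lem:spectrum} with parameters $I$, $A+1$, $\delta/4$, $\eta$. Finally, choose $\cR_{r+1}$ so that its primes are sufficiently large in terms of all the preceding data.

\emph{Step 2: a set with small doubling.} Suppose that $x$ is large and \eqref{eq:large} holds. Let $\Psi(n)$ be the summand there, with $\Psi(n)=0$ for $n\notin\cS$. Lemma \ref{lem:split} gives blocks $\cB_1,\dots,\cB_{r+1}$, with the associated $\cD$ and $u$. Put $Q=\max\cB_{r+1}$ and $M=\lfloor x/u\rfloor$. If $d\in\cD$ and $(d,m)=1$, then
\[
\Psi(dm)=1_{\cS}(m)\chi(m)\,w_d\,e(\xi_m(v_d)),
\]
where $w_d=\chi(d)1_{\lambda_0(d)\ne0}$ and
\[
\xi_m(y_0,\dots,y_r)=\theta f(m)y_0+\operatorname{Re}\sum_{i=1}^r\beta_ig_i(m)y_i.
\]
After this substitution we may drop the condition $(d,m)=1$ at a cost of $(r+1)\epsilon$. As $\epsilon$ is small,
\[
\E_{m\le M}1_{\cS}(m)\bigl|\E_{d\in\cD}\,w_de(\xi_m(v_d))\bigr|\ge\delta/2.
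\]
Let $\cM$ be the set of $m\in\cS$, $m\le M$, for which the inner average is at least $\delta/4$ in modulus. Then $|\cM|\ge\delta M/4$. Since $Q$ is large, $|v_d|\le Q^{A+1}$ for $d\in\cD$. Lemma \ref{lem:spectrum} provides sets $B$ and $T$ such that $v_d\in T-B$ for a proportion at least $\delta/8$ of the $d\in\cD$.

\emph{Step 3: a large fiber of $B$.} Choose a random box in $\cB_1\times\dots\times\cB_r$ and a random $q\in\cB_{r+1}$. By Theorem \ref{thm:tools}(3) and convexity, the probability that $v_{d_\iota q}\in T-B$ for all $\iota$ is at least $\sigma$. The box fails to be separating with probability at most $\sigma/2$. So there are a separating box and a set $\mathcal Q\subset\cB_{r+1}$ with $|\mathcal Q|\ge\sigma|\cB_{r+1}|/2$ such that $v_{d_\iota q}\in T-B$ for all $\iota$ and all $q\in\mathcal Q$.

Multiplying \eqref{eq:relation} by $v_q$ gives
\[
\sum_\iota n_\iota v_{d_\iota q}=(n_*\lambda_0(q),0,\dots,0).
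\]
Let $Y$ be the set of these vectors for $q\in\mathcal Q$. By \eqref{eq:spread} we have $|Y|\gg Q^c/\log Q$, so $|Y|\ge Q^{c/2}$. On the other hand, $Y$ is covered by $|T|^{2^r}$ translates of a set $\ell_1B-\ell_2B$ with $\ell_1+\ell_2\le L$. Theorem \ref{thm:tools}(2) gives
\[
|Y+B|\le Q^{(2^r+L+1)\eta}|B|=Q^{c/4}|B|.
\]
Let $\pi$ be the projection onto $\mathcal O^r$. Since $\pi(Y)=\{0\}$, we have $|Y+B|\ge|Y|\,|\pi(B)|$. It follows that $|B|\ge Q^{c/4}|\pi(B)|$. Hence $B$ contains distinct vectors $(\nu_1,y),\dots,(\nu_J,y)$, with a common $y\in\mathcal O^r$ and $J\ge Q^{c/4}$.

\emph{Step 4: removing the $g_i$.} By Lemma \ref{lem:spectrum}(1) there are $\zeta_j$ of modulus $1$ such that
\[
\rho J\le\Bigl|\E_{m\in\cM}\,e(\xi_m(0,y))\sum_{j=1}^J\zeta_je(\nu_j\theta f(m))\Bigr|.
\]
Apply Cauchy--Schwarz and extend the sum from $\cM$ to all $m\le M$ in $\cS$. This gives $\rho^2J^2\le(4/\delta)(J+J^2\Delta)$, where
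\[
\Delta=\max_{j\ne j'}\frac1M\Bigl|\sum_{m\le M,\ m\in\cS}e\bigl((\nu_j-\nu_{j'})\theta f(m)\bigr)\Bigr|.
\]
As $Q$ is large, $J\ge8/(\delta\rho^2)$, and so $\Delta\ge\delta\rho^2/8$. Both $u$ and $|\nu_j-\nu_{j'}|\le2Q^{A+2}$ are bounded in terms of the ranges. The proposition follows.
\end{proof}

When $f(n)=n$ and $\theta$ is a fixed irrational, the sums in the conclusion are bounded. This proves \eqref{eq:dab}.

It remains to estimate the sums containing $f$ alone. For this we use the large prime factors of $n$ and Weyl differencing.

\begin{lem}\label{lem:weyl}
Let $t\ge2$, $\kappa\ge1$ and $\eta>0$. Let $U_1,\dots,U_t\ge x^\eta$ have product $U\le x$. Let $R$ be a real polynomial of degree at most $\kappa$ in each of $t$ variables, and let $\alpha$ be its coefficient of $(X_1\cdots X_t)^\kappa$. Suppose that
\[
|\alpha-a/q|\le q^{-2},\qquad(a,q)=1,\qquad x^\eta\le q\le U^\kappa x^{-\eta}.
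\]
Then for arbitrary sets of integers $\mathcal A_i\subset[1,U_i]$,
\[
\sum_{n_1\in\mathcal A_1}\cdots\sum_{n_t\in\mathcal A_t}e(R(n_1,\dots,n_t))\ll Ux^{-\eta'},
\]
where $\eta'>0$ and the implied constant depend only on $t$, $\kappa$ and $\eta$.
\end{lem}

\begin{proof}
Call the sum $\Sigma$. Cauchy--Schwarz in the variables other than $n_i$ gives $|\Sigma/U|^2\le U_i^{-1}\sum_{|h|<U_i}|\Sigma_h/U|$. Here $\Sigma_h$ is a sum of the same kind, with $R$ replaced by its difference of step $h$ in $X_i$, with $\mathcal A_i$ replaced by $\mathcal A_i\cap(\mathcal A_i-h)$, and with every other variable running over its full interval.

Do this $\kappa$ times for each $i<t$, and then $\kappa-1$ times for $i=t$, for a total of $w=\kappa t-1$ steps. Since $t\ge2$, the variable $n_t$ now runs over an interval. The phase is linear in $n_t$, with slope $(\kappa!)^t\alpha h_1\cdots h_w$. Writing $\|\cdot\|$ for the distance to the nearest integer, we have
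\[
|\Sigma/U|^{2^w}\ll U^{-\kappa}\sum_{h_1,\dots,h_w}\min\bigl(U_t,\|(\kappa!)^t\alpha h_1\cdots h_w\|^{-1}\bigr).
\]
The terms with $h_1\cdots h_w=0$ contribute $O(x^{-\eta})$. In the others the product is $O(U^\kappa/U_t)$. We use the divisor bound and the estimate \cite[Lemma 2.2]{Vau}
\[
\sum_{1\le h\le X}\min(Y,\|\alpha h\|^{-1})\ll XY\Bigl(\frac1q+\frac1Y+\frac q{XY}\Bigr)\log(2Xq)\qquad(X,Y\ge1).
\]
These show that the remaining terms contribute $O(x^{-\eta/2})$.
\end{proof}

\begin{prop}\label{prop:poly}
Let $f$ be polynomial on primes of degree $\kappa$, and put $\cS=\{n:f(n)\ne0\}$. Then
\[
\sum_{n\le x,\ n\in\cS}e(\theta f(n))=o(x)
\]
in each of the following cases:
\begin{enumerate}
\item for a fixed irrational $\theta$ that is not a Liouville number;
\item uniformly for $x^{-\kappa+\epsilon}\le|\theta|\le x^{-\epsilon}$, where $\epsilon>0$ is fixed.
\end{enumerate}
\end{prop}

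\begin{proof}
Fix a small $\zeta>0$. Write $n=sp_1\cdots p_t$, where $p_1\ge\dots\ge p_t>x^{\zeta^2}$ and $s$ has no prime factor above $x^{\zeta^2}$. Cut $(x^{\zeta^2},\infty)$ into intervals whose endpoints have ratio $1+(\log x)^{-2}$. We discard the following $n\le x$.
\begin{itemize}
\item Those outside $(\zeta x,(1-\zeta)x]$.
\item Those with $s>x^\zeta$. There are $O(\zeta x)$ of these, since $\sum_{n\le x}\log s\ll\zeta^2x\log x$.
\item The remaining $n$ with $t\le1$. These have a prime factor above $\zeta x^{1-\zeta}$, so by Mertens' theorem there are $O(\zeta x)+o(x)$ of them.
\item Those with two of the $p_i$ in the same interval. There are $O(x\log\log x/\log^2x)$ of these.
\end{itemize}

A \emph{cell} is the set of all $sp_1\cdots p_t$ in which $s\le x^\zeta$ and $2\le t\le\zeta^{-2}$ are fixed, and each $p_i$ runs over the primes in a fixed interval and a fixed reduced class modulo $N$. We require the right endpoints of the intervals to satisfy $U_1>\dots>U_t$ and $\zeta x\le sU\le x$, where $U=U_1\cdots U_t$. The cells are disjoint subsets of $[1,x]$, and for large $x$ they contain every $n$ that was not discarded. For each $s$ there are $(\log x)^{O_\zeta(1)}$ cells.

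On a cell, $f$ is given by a polynomial $R$ as in (b). Let $R_0\in\Z$ be its coefficient of $(X_1\cdots X_t)^\kappa$. If $R_0=0$, then (b) gives $f(n)\ll_\zeta x^{\kappa-\zeta^2/2}$ on the cell. By (c), these cells together contain only $o(x)$ elements of $\cS$.

Suppose that $R_0\ne0$, so that $1\le|R_0|\ll_\zeta x^{(\kappa+1)\zeta}$. A non-zero polynomial $R$ has $O_\zeta(Ux^{-\zeta^2})$ integer zeros in $\prod_i[1,U_i]$, so we may drop the condition $n\in\cS$ with an error of this size. We claim that Lemma \ref{lem:weyl} applies to $\theta R$ with $\eta=\zeta^2$ when $\zeta$ is small. Note that $U\ge\zeta x^{1-\zeta}$.

In case (1) there is $\mu\ge1$ with $\|m\theta\|\gg m^{-\mu}$ for all $m\ge1$. Dirichlet's theorem gives coprime $a,q$ with $1\le q\le x^{1/2}$ and $|q\theta R_0-a|\le x^{-1/2}$. Then $q|R_0|\gg x^{1/(2\mu)}$, so $q\ge x^{1/(4\mu)}$. In case (2), take $q=\lfloor1/|\theta R_0|\rfloor$ and let $a$ be the sign of $\theta R_0$. Then $x^{\epsilon/2}\le q\le x^{\kappa-\epsilon}$. This proves the claim in both cases.

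Each such cell therefore contributes $O_\zeta(x^{1-\eta'}/s)$, with some $\eta'>0$ depending only on $\zeta$ and $\kappa$. The total over all these cells is $o(x)$. The whole sum is thus $O(\zeta x)+o(x)$, and $\zeta$ was arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

A polynomial of degree $\kappa$ takes no value more than $\kappa$ times, so \eqref{eq:spread} holds. For real $\beta$ we may write
\[
e(\beta F(n))=\chi(n)\,e\Bigl(\frac\beta Df(n)+\operatorname{Re}\sum_i\beta g_i(n)\Bigr),
\]
where $\chi(n)=e(\beta h(n))$ is multiplicative. A non-zero rational multiple of $\alpha$ is again irrational and not a Liouville number. Part (1) therefore follows from Propositions \ref{prop:transfer} and \ref{prop:poly}(1).

For part (2), put $K=\lfloor\kappa\log x/\log b\rfloor$ and fix an integer $\nu\ne0$. For any fixed $\epsilon>0$, Propositions \ref{prop:transfer} and \ref{prop:poly}(2) give
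\[
\sum_{n\le x,\ n\in\cS}e(\nu F(n)/b^j)=o(x)
\]
uniformly for $\epsilon K\le j\le(1-\epsilon)K$. Hence
\begin{equation}\label{eq:average}
\sum_{n\le x,\ n\in\cS}\E_{1\le j\le K}\,e(\nu F(n)/b^j)=o(x).
\end{equation}

We next pass to individual values of $n$. For fixed $J$, shifting $j$ gives
\[
\E_{1\le j\le K}\,e(\nu F(n)/b^j)=\E_{1\le j\le K}\,\E_{0\le i<J}\,e(\nu b^iF(n)/b^j)+O(J/K).
\]
Apply Cauchy--Schwarz in $n$ and $j$, and expand the square. The off-diagonal terms are instances of \eqref{eq:average}, with $\nu(b^i-b^{i'})$ in place of $\nu$. Thus
\[
\sum_{n\le x,\ n\in\cS}\bigl|\E_{1\le j\le K}\,e(\nu F(n)/b^j)\bigr|\le xJ^{-1/2}+o(x).
\]
Since $J$ is arbitrary, the left side is $o(x)$. It is unchanged when $F$ is replaced by $|F|$. By the Erd\H{o}s--Tur\'an inequality, the points $|F(n)|/b^j$, $1\le j\le K$, have discrepancy $o(1)$ modulo $1$ for all but $o(x)$ of the $n\le x$ in $\cS$.

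By hypothesis, $|F(n)|$ has $K+o(K)$ digits for all but $o(x)$ of these $n$. A string $a_1\dots a_\ell$ begins at the $j$th digit from the right exactly when the fractional part of $|F(n)|/b^j$ lies in
\[
[0.a_1\dots a_\ell,\ 0.a_1\dots a_\ell+b^{-\ell}),
\]
provided that $j$ is at least $\ell$ and at most the number of digits. It follows that $|F(n)|$ is $(\epsilon,\ell)$-normal for almost all $n\in\cS$.

Under the additional hypotheses of part (2), the string $(F(1))\dots(F(\lfloor x\rfloor))$ has $\asymp x\log x$ digits. All but $o(x\log x)$ of them belong to $(\epsilon,\ell)$-normal integers. Only $O_\ell(x)$ strings of length $\ell$ cross from one value to the next, and stopping inside a value affects $O(\log x)$ digits. Letting $\epsilon\to0$ shows that $\theta_F$ is normal.

Finally, let $g$ have multipliers $\lambda(p)$ and an exponent $\gamma<\kappa$. We verify \eqref{eq:indep}. Let $y$ be large and $z\ne0$. We may assume that $\lambda(p_0)=z\lambda_0(p_0)$ for some $p_0\in\cP$ with $\sqrt y<p_0\le y$. Then $z$ is algebraic. Let $q$ be the least positive integer for which $qz$ is an algebraic integer. Every prime counted in \eqref{eq:indep} satisfies $q\mid\lambda_0(p)$. Some conjugate of $qz$ has modulus at least $1$, so $|\lambda_0(p_0)|/q\ll p_0^\gamma$. Hence $q\gg y^{(\kappa-\gamma)/2}$.

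Suppose that $n_0<\dots<n_\kappa$ are integers at which $\lambda_0$ is divisible by $q$. By Cramer's rule, $q$ divides the leading coefficient of $\lambda_0$ times $\prod_{i<j}(n_j-n_i)$. This forces $n_\kappa-n_0\gg q^{1/\kappa^2}$. So there are $O(1+yq^{-1/\kappa^2})$ such integers in $[1,y]$, which is $o(y/\log y)$ uniformly in $z$. \qed

\section{Proof of Theorem \ref{thm:modular}}

Put $\kappa=k-1$. We use two standard facts about forms of weight $k\ge2$ for $\Gamma_1(N)$.

First, every such form is the sum of an Eisenstein series and a cusp form. By the explicit bases in \cite[\S\S4.5--4.6]{DS}, the Eisenstein series has coefficients
\begin{equation}\label{eq:eis}
E(n)=\sum_{d_1d_2=n}c(d_1,d_2)\,d_1^\kappa\qquad(n\ge1),
\end{equation}
where $c$ has period $N$ in each variable.

Second, the cusp forms have a basis of simultaneous eigenforms of the Hecke operators $T_p$, $p\nmid N$. The eigenvalues are algebraic integers in a fixed number field, and their conjugates are again eigenvalues \cite[Chapters 5--6]{DS}. By Deligne's theorem \cite{Del}, they have modulus at most $2p^{\kappa/2}$, and the coefficients of any cusp form are $O(n^{\kappa/2+\epsilon})$. For $p\in\cP$, the operator $T_p$ replaces $a(n)$ by $a(pn)+p^\kappa a(n/p)$, the second term being omitted when $p\nmid n$. Consequently
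\[
a(n)=E(n)+g_1(n)+\dots+g_r(n),
\]
where each $g_i$ is weakly multiplicative with exponent $\kappa/2$, and $g_i(n)\ll n^{\kappa/2+\epsilon}$.

We check that a multiple of $E$ is polynomial on primes. Fix $p\in\cP$. By \eqref{eq:eis}, $T_p$ multiplies the Eisenstein series by $1+p^\kappa$, which exceeds $2p^{\kappa/2}$. Let $P\in\Z[X]$ be the product of the minimal polynomials of the eigenvalues of $T_p$ on cusp forms. Then $P(1+p^\kappa)\ne0$, and applying $P(T_p)$ to our form shows that $P(1+p^\kappa)E(n)\in\Z$. So $E(n)$ is rational. Applying a $\mathbb Q$-linear projection $\mathbb C\to\mathbb Q$ to \eqref{eq:eis}, we may assume that $c$ is rational. Choose an integer $D\ge1$ for which $Dc$ is integer-valued, and put $f=DE$.

Properties (a) and (b) follow directly from \eqref{eq:eis}, with $\lambda_0(X)=X^\kappa+1$. For (c), consider the residue classes
\[
\mathcal C(n_0,a_0)=\{n_0n:\ n\ge1,\ n\equiv a_0\!\!\pmod N\},
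\]
where every prime factor of $n_0$ divides $N$ and $(a_0,N)=1$. They partition $\mathbb N$, and finitely many of them cover all but a set of arbitrarily small density. Thus (c) is a consequence of the following lemma.

\begin{lem}\label{lem:size}
On each class $\mathcal C(n_0,a_0)$, either $E$ vanishes identically, or $|E(n)|=n^{\kappa+o(1)}$ for almost all $n$ in the class.
\end{lem}

\begin{proof}
For $n\equiv a_0\pmod N$, formula \eqref{eq:eis} gives $E(n_0n)=n^\kappa\sum_{d\mid n}c'(d)d^{-\kappa}$, with $c'$ a function on the reduced classes modulo $N$ that depends only on $n_0$ and $a_0$. Expanding $c'$ in Dirichlet characters, we get $E(n_0n)=n^\kappa W(n)$, where
\[
W(n)=\sum_{\chi\bmod N}\gamma_\chi s_\chi(n),\qquad s_\chi(n)=\sum_{d\mid n}\chi(d)d^{-\kappa}.
\]
Suppose that not all $\gamma_\chi$ vanish. The upper bound $W(n)\ll n^{o(1)}$ is clear. It suffices to show that $|W(n)|<1/\log x$ for only $o(x)$ integers $n\le x$.

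For $|z|<1$ and $j\ge1$ we have $|1+z+\dots+z^j|\ge(1-|z|^2)/(1+|z|)=1-|z|$. Hence, for $m\le x$,
\[
|s_\chi(m)|\ge\prod_{p\mid m}(1-1/p)\gg1/\log\log x.
\]
Let $a_1,\dots,a_t$ be all the reduced classes modulo $N$. Given $\epsilon>0$, choose a range $\cR_i$ in the class $a_i$, so far out that each of its blocks has at least $t\epsilon^{-2^t}$ elements. If $p_i\in\cR_i$ and $(m,p_1\cdots p_t)=1$, then $W(p_1\cdots p_tm)=R_m(p_1^{-\kappa},\dots,p_t^{-\kappa})$, where
\[
R_m(X_1,\dots,X_t)=\sum_\chi\gamma_\chi s_\chi(m)\prod_{i=1}^t(1+\chi(a_i)X_i).
\]
The coefficient of the monomial $X_i$ is $\sum_\chi\gamma_\chi s_\chi(m)\chi(a_i)$. By orthogonality, one of these coefficients is $\gg1/\log\log x$ in modulus.

A polynomial of degree at most one in each variable is determined by its values on a box whose sides each have two distinct points. So on any box $\prod_i\{p_i^0,p_i^1\}$ with $p_i^0\ne p_i^1$ in $\cR_i$, some value $R_m(p_1^{-\kappa},\dots,p_t^{-\kappa})$ is $\gg1/\log\log x$ in modulus. The implied constant depends on the ranges, but not on $m$ or $x$.

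Fix blocks $\cB_i\subset\cR_i$. Let $G_m$ be the set of tuples in $\prod_i\cB_i$ that are coprime to $m$ and satisfy $|W(p_1\cdots p_tm)|<1/\log x$. For large $x$, every box in $G_m$ has $p_i^0=p_i^1$ for some $i$. A random box has this property with probability at most $\sum_i1/|\cB_i|\le\epsilon^{2^t}$. By Theorem \ref{thm:tools}(3), $G_m$ has density at most $\epsilon$. Lemma \ref{lem:split}, applied to the indicator of $|W(n)|<1/\log x$, now bounds the number of such $n\le x$ by $O_t(\epsilon x)$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

Next we show that non-negativity implies the weaker condition in Theorem \ref{thm:modular}. Let $G$ be the cuspidal part of our form, and suppose that $E(n)=0$ for all positive $n\equiv n_1\pmod q$. Then
\[
\sum_{\substack{n\ge1\\ n\equiv n_1\ (\mathrm{mod}\ q)}}a(n)e^{-2\pi ny}=\frac1q\sum_{j=1}^qe(-jn_1/q)\,G(j/q+iy).
\]
A cusp form decays exponentially at every cusp, so the right side tends to $0$ as $y\to0^+$. If the $a(n)$ are non-negative, they must all vanish on the class.

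Assume now the weaker condition. Some $a(n)$ with $n\ge1$ is non-zero, so $E$ does not vanish identically on the class $\mathcal C(n_0,a_0)$ containing that $n$. By Lemma \ref{lem:size}, the set $\cS=\{n:E(n)\ne0\}$ has positive lower density, and $|a(n)|=n^{\kappa+o(1)}$ for almost all $n\in\cS$. The same lemma shows that almost every $n\notin\cS$ lies in a class on which $E$ vanishes identically, and there $a(n)=0$.

The $g_i$ have exponent $\kappa/2<\kappa$, so they are independent of $f$. All hypotheses of Theorem \ref{thm:main} now hold with $F=a$. Part (2) shows that $\theta_a$ is normal. The sets $\cS$ and $\{n:a(n)\ne0\}$ differ by a set of density zero, so part (1), applied to the non-zero integer multiples of $\alpha$, gives uniform distribution by Weyl's criterion. \qed

\end{document}
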